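# A short proof of the uniqueness typing theorem for intersection types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polonsky and Statman proved that every strongly normalizing λ-term has an intersection typing of which it is the only inhabitant up to βη-conversion. We give a short, self-contained proof. We interpret types as sets of terms, choosing the meaning of the atoms so that the usual three-case proof of typability also yields uniqueness. The proof uses no normalization theorem, subject reduction, inversion lemma or confluence.

## 1. Introduction

We work in the intersection type system with subtyping and without the top type ω, called CDV in [PS] and recalled in Section 2. The main result of [PS] is the following.

**Theorem (Polonsky–Statman).** *For every strongly β-normalizing term $M$ there are a context $\Gamma$ and a type $A$ such that*

1. $\Gamma\vdash M:A$;
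2. *for every term $N$, if $\Gamma\vdash N:A$ then $N=_{\beta\eta}M$.*

**Previous work.** The only earlier proof I know is that of Polonsky and Statman [PS, §§4–5]; see also their preprint [SP]. For normal forms, their typing is essentially the classical principal pair [CDV, RV]. Ronchi Della Rocca [R] had used principal pairs to compare approximate normal forms in the system with ω. A recent account of principal typings is [PR].

The proof in [PS] analyses the possible inhabitants of a typing. It passes to van Bakel's syntax-directed system and proves a thinning lemma about fresh atoms. It then treats three successively more general situations: $M$ and $N$ both normal, only $M$ normal, and the general case.

**What is new.** We give a simpler proof of the same statement, in which the inhabitant $N$ is never normalized or decomposed. The new ingredient is to interpret atoms by the sets

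$$
E(V,M)=\{\,N \mid \text{if } \mathrm{FV}(N)\subseteq V \text{ then } N=_{\beta\eta}M\,\},
$$

where $V$ is a finite set of variables. Uniqueness then follows from soundness. The two proofs compare as follows.

| Ingredient | [PS] | Here |
|---|---|---|
| Equivalence with a syntax-directed system | cited | not used |
| Structural description of subtyping; inversion | cited | not used |
| Typable terms are strongly normalizing | cited | not used |
| Subject reduction for β and for η | cited | not used |
| Thinning lemma and disjointness of atoms | proved and used | not used |
| Subject expansion | at arbitrary positions | at the head only (Lemma 1) |
| Soundness for sets of terms | implicit in the normalization theorem | Lemma 2 |
| Main argument | three stages, two inductions | one induction (Lemma 3) |

Lemmas 1 and 2 are standard, and both are proved below. Interpreting types by expansion-closed sets of terms is Tait's method, in the form given by Krivine [Kr]. The case division in Lemma 3 is that of the familiar proof that strongly normalizing terms are typable; see [vRS, Ki]. The separability results of [PS] are a different topic and are not treated here.

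## 2. The type system

Terms are taken up to renaming of bound variables, and substitution avoids capture. Types are built with $\to$ and $\cap$ from a countably infinite set of atoms. Subtyping $\le$ is the least preorder for which $A\cap B$ is a greatest lower bound of $A$ and $B$, and

$$
(A\to B)\cap(A\to C)\le A\to(B\cap C),
\qquad
\frac{A'\le A\qquad B\le B'}{A\to B\le A'\to B'}.
$$

A context is a finite partial function from variables to types. The notation $\Gamma,x:A$ presupposes $x\notin\operatorname{dom}\Gamma$. The typing rules are those of [PS, §2.1]:

$$
\frac{\Gamma(x)=A}{\Gamma\vdash x:A}\,(\mathrm{var})
\qquad
\frac{\Gamma\vdash M:A\to B\qquad\Gamma\vdash N:A}{\Gamma\vdash MN:B}\,(\mathrm{app})
\qquad
\frac{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\,(\mathrm{abs})
$$

$$
\frac{\Gamma\vdash M:A\qquad\Gamma\vdash M:B}{\Gamma\vdash M:A\cap B}\,(\cap)
\qquad
\frac{\Gamma\vdash M:A\qquad A\le B}{\Gamma\vdash M:B}\,(\le)
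$$

Two facts are immediate by induction on a derivation of $\Gamma\vdash M:A$.

- *Free variables:* $\mathrm{FV}(M)\subseteq\operatorname{dom}\Gamma$.
- *Change of context:* $\Gamma'\vdash M:A$ whenever, for each $x\in\mathrm{FV}(M)$, the type $\Gamma'(x)$ is defined and $\Gamma'(x)\le\Gamma(x)$.

Write $\Gamma\sqcap\Delta$ for the union of two contexts, in which a variable declared in both receives the intersection of its two types. By change of context, anything derivable in $\Gamma$ or in $\Delta$ is derivable in $\Gamma\sqcap\Delta$.

**Lemma 1 (head expansion).** *If $\Gamma\vdash Q:B$ and $\Gamma\vdash P[x:=Q]\,R_1\cdots R_k:A$, with $k\ge0$, then $\Gamma\vdash(\lambda x.P)\,Q\,R_1\cdots R_k:A$.*

*Proof.* First let $k=0$, and take $x$ fresh. By (abs) and (app), it suffices to find a type $C$ with

$$
\Gamma\vdash Q:C\qquad\text{and}\qquad\Gamma,x:C\vdash P:A.
$$

We use induction on the derivation of $\Gamma\vdash P[x:=Q]:A$. If $P$ is $x$, take $C=A$. Otherwise $P$ and $P[x:=Q]$ have the same outermost constructor, and we apply the last rule of the derivation to $P$, choosing $C$ as follows.

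- For (var), take $C=B$.
- For (app) and $(\cap)$, intersect the two types obtained from the premises, and use change of context.
- For $(\le)$ and (abs), keep the type obtained from the premise. In (abs), the newly declared variable is not free in $Q$, so its declaration does not affect the types of $Q$.

For general $k$, use induction on the derivation again. If $k>0$, the last rule is (app), $(\cap)$ or $(\le)$. Apply the induction hypothesis to the left premise of (app), or to all typing premises of the other two rules, and reapply the rule. ∎

## 3. Proof of the theorem

There are countably many pairs $(V,M)$ consisting of a finite set of variables and a term. We may therefore index the atoms bijectively as $\alpha_{V,M}$. Assign a set of terms $\|A\|$ to each type $A$:

$$
\begin{aligned}
\|\alpha_{V,M}\|&=E(V,M)=\{N\mid \mathrm{FV}(N)\subseteq V\ \Rightarrow\ N=_{\beta\eta}M\},\\
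\|A\to B\|&=\{N\mid NQ\in\|B\|\text{ for all }Q\in\|A\|\},\\
\|A\cap B\|&=\|A\|\cap\|B\|.
\end{aligned}
$$

Note that $E(V,M)$ contains every term that has a free variable outside $V$.

**Lemma 2 (soundness).** *Let $\Gamma\vdash N:A$, and let $\sigma$ be a substitution with $\sigma(x)\in\|\Gamma(x)\|$ for all $x\in\operatorname{dom}\Gamma$. Then $N\sigma\in\|A\|$.*

*Proof.* First, each $\|A\|$ is closed under β-expansion. Indeed, suppose $L\to_\beta L'\in E(V,M)$ and $\mathrm{FV}(L)\subseteq V$. Then $\mathrm{FV}(L')\subseteq V$, so $L=_{\beta\eta}L'=_{\beta\eta}M$. This proves closure for atoms. It passes to intersections, and to arrows because $L\to_\beta L'$ implies $LQ\to_\beta L'Q$.

Second, $A\le B$ implies $\|A\|\subseteq\|B\|$, since inclusion satisfies each clause defining $\le$.

Now use induction on the derivation. All rules except (abs) are immediate. Suppose that $\Gamma\vdash\lambda x.P:B\to C$ comes from $\Gamma,x:B\vdash P:C$, and let $Q\in\|B\|$. Let $\sigma'$ agree with $\sigma$ except that $\sigma'(x)=Q$. Then $((\lambda x.P)\sigma)\,Q\to_\beta P\sigma'$, and $P\sigma'\in\|C\|$ by the induction hypothesis. Hence $((\lambda x.P)\sigma)\,Q\in\|C\|$. ∎

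Call a context $\Gamma$ **$V$-valid** if $\operatorname{dom}\Gamma\subseteq V$ and $x\in\|\Gamma(x)\|$ for all $x\in\operatorname{dom}\Gamma$. If $\Gamma$ and $\Delta$ are $V$-valid, so is $\Gamma\sqcap\Delta$.

**Lemma 3.** *Let $M$ be strongly normalizing and let $V\supseteq\mathrm{FV}(M)$ be finite. There are a $V$-valid context $\Gamma$ and a type $A$ such that*

$$
\Gamma\vdash M:A\qquad\text{and}\qquad\|A\|\subseteq E(V,M).
$$

*Proof.* Use induction on the length of the longest β-reduction from $M$, which is finite by König's lemma, with a subsidiary induction on the size of $M$. The hypothesis thus applies to all one-step reducts and all proper subterms of $M$. Every term has one of the following three forms.

**Case 1: $M=xM_1\cdots M_k$, with $k\ge0$.** Take $(\Gamma_i,A_i)$ for $M_i$ and $V$, and put

$$
A=\alpha_{V,M},\qquad
B=A_1\to\cdots\to A_k\to A,\qquad
\Gamma=\{x:B\}\sqcap\Gamma_1\sqcap\cdots\sqcap\Gamma_k.
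$$

Then $\Gamma\vdash M:A$ and $\|A\|=E(V,M)$. For validity we must show that $x\in\|B\|$, that is, $xN_1\cdots N_k\in E(V,M)$ whenever $N_i\in\|A_i\|$ for all $i$. Suppose $\mathrm{FV}(xN_1\cdots N_k)\subseteq V$. Since $N_i\in E(V,M_i)$, we have $N_i=_{\beta\eta}M_i$ for all $i$. Hence $xN_1\cdots N_k=_{\beta\eta}M$, as required.

**Case 2: $M=\lambda x.P$, with $x$ chosen outside $V$.** Take $(\Delta,B)$ for $P$ and $V\cup\{x\}$. If $\Delta$ does not declare $x$, add $x:\alpha_{V,x}$; this preserves validity because $x\in E(V,x)$. Now $\Delta=\Gamma,x:C$, where $\Gamma$ is $V$-valid and $x\in\|C\|$. Put $A=C\to B$, so that $\Gamma\vdash M:A$.

Let $N\in\|A\|$ with $\mathrm{FV}(N)\subseteq V$. Then $Nx\in\|B\|\subseteq E(V\cup\{x\},P)$, so $Nx=_{\beta\eta}P$. Since $x\notin\mathrm{FV}(N)$,

$$
N=_\eta\lambda x.Nx=_{\beta\eta}\lambda x.P=M.
$$

Thus $\|A\|\subseteq E(V,M)$.

**Case 3: $M=(\lambda x.P)\,Q\,R_1\cdots R_k$, with $k\ge0$.** Let $M'=P[x:=Q]\,R_1\cdots R_k$. Take $(\Gamma_1,A)$ for $M'$ and $V$, and $(\Gamma_2,B)$ for $Q$ and $V$. The context $\Gamma=\Gamma_1\sqcap\Gamma_2$ is $V$-valid, and Lemma 1 gives $\Gamma\vdash M:A$. Finally, $\|A\|\subseteq E(V,M')\subseteq E(V,M)$, because $M\to_\beta M'$. ∎

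**Proof of the Theorem.** Apply Lemma 3 with $V=\mathrm{FV}(M)$ to obtain $\Gamma\vdash M:A$. Suppose $\Gamma\vdash N:A$. Since $\Gamma$ is $V$-valid, Lemma 2 applies to the identity substitution and gives $N\in\|A\|\subseteq E(V,M)$. But $\mathrm{FV}(N)\subseteq\operatorname{dom}\Gamma\subseteq V$. Hence $N=_{\beta\eta}M$. ∎

## 4. Remarks

Nothing in this section is needed for the Theorem.

**Why the condition on free variables is there.** Suppose atoms denoted plain conversion classes, with $a$ the class of $x$ and $b$ the class of $f(\lambda x.x)$. Then $\|a\to a\|$ would contain $\lambda z.x$ as well as $\lambda x.x$. So $f$ would not belong to $\|(a\to a)\to b\|$, and Case 1 would fail. With our definition, the offending term $f(\lambda z.x)$ belongs to $E(\{f\},f(\lambda x.x))$ vacuously, because it uses $x$ outside its scope. Such terms are excluded only in the last line of the proof.

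**Erasing redexes under a binder.** For $M=\lambda y.(\lambda x.y)(yy)$, our construction gives the type $(a\cap(a\to b))\to a$, up to a repeated conjunct, with $a$ and $b$ distinct atoms.

The last case of the proof in [PS, §5] instead keeps the type of the reduct and enlarges only the outer context. As written, that step needs repair for this $M$. The reduct $\lambda y.y$ has the uniqueness typing $(\emptyset,a\to a)$, but no context gives $M$ the type $a\to a$, since $yy$ is untypable under $y:a$. The issue does not arise in Lemma 3, where the erased argument is typed before $y$ is abstracted.

**A sharper conclusion.** For β-normal $M$ and $N$, the proof in [PS] gives $M\twoheadrightarrow_\eta N$. Our argument gives this too, in a form that covers all terms. Write $N\preceq M$ if there is a term $L$ with $N\twoheadrightarrow_\beta L$ and $M\twoheadrightarrow_{\beta\eta}L$.

**Proposition.** *The Theorem holds with $N\preceq M$ in place of $N=_{\beta\eta}M$.*

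*Proof.* Use $\preceq$ in the definition of $E(V,M)$. Section 3 needs only the following properties of the relation.

- (a) If $N\to_\beta N'$ and $N'\preceq M$, then $N\preceq M$.
- (b) If $N_i\preceq M_i$ for $1\le i\le k$, where $k\ge0$, then $xN_1\cdots N_k\preceq xM_1\cdots M_k$.
- (c) If $Nx\preceq P$ and $x\notin\mathrm{FV}(N)$, then $N\preceq\lambda x.P$.
- (d) If $N\preceq M'$ and $M\to_\beta M'$, then $N\preceq M$.

Only (c) is not immediate. Let $Nx\twoheadrightarrow_\beta L$ and $P\twoheadrightarrow_{\beta\eta}L$. If the first reduction has no step at the root, then $L=N'x$ with $N\twoheadrightarrow_\beta N'$, and $\lambda x.P\twoheadrightarrow_{\beta\eta}\lambda x.N'x\to_\eta N'$. Otherwise, its first root step shows that $N\twoheadrightarrow_\beta\lambda x.N'$ for some $N'$ with $N'\twoheadrightarrow_\beta L$. Then $N\twoheadrightarrow_\beta\lambda x.L$ and $\lambda x.P\twoheadrightarrow_{\beta\eta}\lambda x.L$. ∎

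If $M$ and $N$ are β-normal, then $N\preceq M$ says exactly that $M\twoheadrightarrow_\eta N$, because η-reduction preserves β-normality. If $M$ is βη-normal, every inhabitant of the typing β-reduces to $M$.
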